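# Doubly reflected BSDEs and Dynkin games with arbitrary optional barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the doubly reflected BSDE on a general filtered space for optional barriers $L\le U$ with no path regularity and no separation condition. The generator may depend on the martingale part and need not be integrable. There are always a minimal and a maximal solution, equal to the lower and upper values of the nonlinear Dynkin game over ordinary stopping times. When $U-L$ is suitably integrable, we compute their distance exactly. This gives a necessary and sufficient condition for uniqueness and for the existence of a value. We also answer a question of Klimsiak on penalization.

## 1. Known results and what is new

We study
$$dY_t=-f(t,Y_t,M)\,dt-dK_t+dM_t,\qquad L\le Y\le U,\qquad Y_T=\xi,$$
where $K$ acts only at the barriers. A classical solution requires *Mokobodzki's condition*, that some semimartingale lies between $L$ and $U$. Hamadène and Hassani [HH] introduced local solutions to avoid it. The best results known to me are the following.

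| Reference | Filtration | Barriers | Mokobodzki's condition | Generator |
|---|---|---|---|---|
| Klimsiak [K] | general | càdlàg | not needed | monotone $f(t,y)$ |
| Klimsiak–Rzymowski [KR3] | Brownian | càdlàg | not needed | monotone $f(t,y,z)$ |
| Grigorova et al. [GIOQ] | general | optional | needed | Lipschitz |
| Klimsiak–Rzymowski [KR1] | general | optional | needed | monotone $f(t,y)$ |
| Klimsiak–Rzymowski [KR2] | Brownian | optional | needed | monotone $f(t,y,z)$ |

The game over ordinary stopping times is known to have a value for right-continuous payoffs [LM, St]. It also has one under Mokobodzki's condition when both $L$ and $-U$ are right upper semicontinuous [ALM, KQC, GIOQ, KR2]. For less regular payoffs, [GIOQ, KR2] keep Mokobodzki's condition and enlarge the set of strategies.

This paper adds the following.

1. Existence with neither path regularity nor Mokobodzki's condition.
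2. A necessary and sufficient condition for uniqueness and for the existence of a value, with an exact formula for the gap. To my knowledge this is new even for $f=0$.
3. Generators depending on the martingale part, in a general filtration and without Mokobodzki's condition. This case was postponed in [K], and [KR3] treats it for the Brownian filtration.
4. A convergent penalization scheme for non-integrable generators. The introduction of [K] leaves open whether one exists.

The sub- and supermartingale property away from the barriers goes back to [LM, HH]. Localization along chains is taken from [K, KR2].

## 2. Setting and results

The filtration satisfies the usual conditions, and $T$ is a stopping time, possibly infinite. Our hypotheses are invariant under the time change $t\mapsto\frac2\pi\arctan t$, so **we assume that $T$ is bounded**.

Let $\mathcal T$ be the set of stopping times $\le T$. The letters $a,b,c,\rho,\sigma,\tau$ denote its elements. Processes are real-valued and optional unless stated otherwise. A *chain* is an increasing sequence $(\tau_k)\subset\mathcal T$ such that, a.s., $\tau_k=T$ for large $k$. Localization is always along chains.

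Fix $p\in[1,\infty)$. Let $\mathcal D^p$ be the set of processes $X$ with $|X|^p$ of class (D). Let $\mathcal M$ be the set of càdlàg local martingales in $\mathcal D^p_{loc}$ starting at $0$.

### The generator

Fix $\gamma\ge1$ and a progressive process $\lambda$ with $\int_0^T\lambda_t^2dt$ bounded. **If $\lambda\not\equiv0$, we require $p>1$.** Let $\mathcal N$ be the set of martingales $N$ with
$$N_0=0,\qquad d\langle N\rangle_t\le\lambda_t^2dt,\qquad \gamma^{-1}\le1+\Delta N\le\gamma .$$
The generator $f(t,y,M)$ is progressive for each $y\in\mathbb R$ and $M\in\mathcal M$, and satisfies:

**(F1)** $y\mapsto f(t,y,M)$ is continuous and nonincreasing, and $\int_0^T|f(t,y,0)|dt<\infty$ a.s. for each $y$.

**(F2)** For all $X\in\mathcal D^p_{loc}$ and $M,M'\in\mathcal M$ there is $N\in\mathcal N$ with
$$\big(f(t,X_t,M)-f(t,X_t,M')\big)dt\le d\langle M-M',N\rangle_t .$$

Put $f^0_t=f(t,0,0)$. No moment of $f^0$ is assumed finite.

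The case $\lambda=0$, $p=1$ is that of [K]. Condition (F2) holds for $g(t,y,d\langle M,W\rangle_t/dt)$ when $W$ is a Brownian motion of the filtration and $g$ is $\lambda_t$-Lipschitz in its last variable. For generators with jump terms, it is an abstract form of Royer's condition [R].

We call $X\in\mathcal D^p_{loc}$ a *semimartingale on $[a,b]$* if $X_{\cdot\wedge b}-X_{\cdot\wedge a}$ is the sum of some $M^X\in\mathcal M$ and a predictable process of finite variation, not necessarily right-continuous. This decomposition is unique, and the variation is locally bounded. Every càdlàg semimartingale in $\mathcal D^p_{loc}$ is of this kind. Define $K^X$ by
$$X_t=X_a-\int_a^tf(s,X_s,M^X)\,ds-K^X_t+M^X_t,\qquad t\in[a,b].\tag{1}$$
By (F2), the increments of $K^X$ do not change on passing to a subinterval.

### Solutions

Let $L\le U$ with $L_T=U_T=\xi$; the last condition is only a normalization. For $t<T$ write
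$$X^\sharp_t=\limsup_{s\downarrow t,\,s>t}X_s,\qquad X^\flat_t=\liminf_{s\downarrow t,\,s>t}X_s .$$

**Definition.** A *solution* is a process $Y\in\mathcal D^p_{loc}$ with $L\le Y\le U$ and the following two properties.

**(S1)** Let $a\le b$ and $\varepsilon>0$. If $Y\ge L+\varepsilon$ on $[a,b)$, then $Y$ is a semimartingale on $[a,b]$ with $K^Y$ nonincreasing. If $Y\le U-\varepsilon$ on $[a,b)$, then $Y$ is a semimartingale on $[a,b]$ with $K^Y$ nondecreasing.

**(S2)** For every $a$, a.s. on $\{a<T\}$,
$$U_a\wedge U^\flat_a\wedge Y^\sharp_a\le Y_a\le L_a\vee L^\sharp_a\vee Y^\flat_a .$$

Condition (S2) is automatic for right-continuous $Y$. If $Y_{a+}$ exists, it is the usual minimality condition for right jumps, $Y_a=L_a\vee(Y_{a+}\wedge U_a)$.

### The game

Assume $L,U\in\mathcal D^p_{loc}$. Let $\mathcal T_0$ be the set of $\tau$ such that $L_{\cdot\wedge\tau},U_{\cdot\wedge\tau}\in\mathcal D^p$ and $\int_0^\tau|f^0|dt\in L^p$. It contains a chain, and it is closed under maxima and under passing to smaller stopping times. For globally integrable data, $\mathcal T_0=\mathcal T$.

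For $a\le b\in\mathcal T_0$, let $\mathcal E_{a,b}\zeta$ be the value at $a$ of the unreflected BSDE with terminal value $\zeta$ at $b$ (Lemma 3). With $\tau,\sigma\ge a$ ranging over $\mathcal T_0$, set
$$J_a(\tau,\sigma)=\mathcal E_{a,\tau\wedge\sigma}\big(L_\tau1_{\tau\le\sigma}+U_\sigma1_{\sigma<\tau}\big),$$
$$\underline V_a=\operatorname*{ess\,sup}_\tau\operatorname*{ess\,inf}_\sigma J_a(\tau,\sigma),\qquad \overline V_a=\operatorname*{ess\,inf}_\sigma\operatorname*{ess\,sup}_\tau J_a(\tau,\sigma).$$

For $N\in\mathcal N$, let $Z^N$ be its stochastic exponential, and let $E^N$ be expectation under $Q^N=Z^N_T\cdot P$. For random variables and processes put
$$\|\zeta\|_*=\sup_{N\in\mathcal N}E^N|\zeta|,\qquad \|X\|_*=\sup_{\tau\in\mathcal T}\|X_\tau\|_* .$$
If $\lambda=0$, this is the norm $\sup_\tau E|X_\tau|$ used in [K]. Finally, define the *defect* of the barriers by $\delta_T=0$ and
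$$\delta_t=\big(U_t\wedge L^\sharp_t-L_t\vee U^\flat_t\big)^+,\qquad t<T.$$
The envelopes and the defect need not be optional. We evaluate them only at stopping times $a$, where they are $\mathcal F_a$-measurable.

**Theorem A.** Assume (F1), (F2) and $L,U\in\mathcal D^p_{loc}$.

**(i) Existence.** There are a minimal solution $\underline Y$ and a maximal solution $\overline Y$. They satisfy $\underline Y_a=\underline V_a$ and $\overline Y_a=\overline V_a$ for $a\in\mathcal T_0$.

**(ii) Exact gap.** We have $\overline Y_a-\underline Y_a\ge\delta_a$ for all $a$. If $U-L\in\mathcal D^p$, then
$$\boxed{\ \|\overline Y-\underline Y\|_*=\|\delta\|_*\ }$$
and the following are equivalent:

- the solution is unique;
- the game has a value at every $a\in\mathcal T_0$;
- $\delta_a=0$ a.s. for every $a\in\mathcal T$.

**(iii) Solutions are classical wherever possible.** Suppose a semimartingale lies between the barriers on $[a,b]$. Then every solution $Y$ is a semimartingale on $[a,b]$, and $K=K^Y$ satisfies the Skorokhod conditions
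$$\int_{(a,b]}\big(Y_{t-}-\limsup_{s\uparrow t}L_s\big)(dK^r_t)^+=\int_{(a,b]}\big(\liminf_{s\uparrow t}U_s-Y_{t-}\big)(dK^r_t)^-=0,$$
$$(Y_t-L_t)(\Delta^+K_t)^+=(U_t-Y_t)(\Delta^+K_t)^-=0,\qquad t\in[a,b).$$
Here $\Delta^+K_t=K_{t+}-K_t$ and $K^r_t=K_t-\sum_{s<t}\Delta^+K_s$.

**(iv) Regularity.** If the barriers are right-continuous, or càdlàg, so is every solution.

**(v) Comparison and stability.** For two sets of data with the same $p,\mathcal N$ and with $f^1\le f^2+g_t$, where $g\ge0$ is progressive,
$$\|(\underline Y^1-\underline Y^2)^+\|_*\le\|(L^1-L^2)^+\vee(U^1-U^2)^+\|_*+\Big\|\int_0^Tg_t\,dt\Big\|_* .$$
The same holds for the maximal solutions.

The defect vanishes at $t$ as soon as one of the following holds: $L_t=U_t$; $L$ or $-U$ is right upper semicontinuous at $t$; or some function between the barriers has a right limit at $t$. In particular, it vanishes in every row of the table.

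**Examples.** Let $f=0$.

- Take a trivial filtration, $T=1$, $L_0=-1$, $U_0=1$, and $L_t=U_t=\sin(1/t)$ for $t>0$. Then $\delta_0=2$, and every $Y_0\in[-1,1]$ gives a solution.
- Let $L=0$, and let $U$ be a nonzero nonnegative local martingale with $U_T=0$. Then $\delta=0$, but both barriers are solutions. So the hypothesis on $U-L$ in (ii) cannot be dropped.

**Theorem B (penalization).** Assume (F1) and (F2), and let $L,U\in\mathcal D^p$ be right-continuous. Let $Y$ be the unique solution. Put $g^n=f^01_{|f^0|>n}$. The BSDE with terminal value $\xi$ and generator
$$f_n(t,y,M)=f(t,y,M)-g^n_t+n(y-L_t)^--n(y-U_t)^+$$
has a unique solution $Y^n\in\mathcal D^p$. Almost surely, $Y^n_t\to Y_t$ for all $t\in[0,T]$.

The main theorem of [K] assumes only one-sided integrability of the barriers. It extends as follows.

**Corollary C.** Let $\lambda=0$ and $p=1$, and let $f(t,y)$ satisfy (F1). Suppose $L^+,U^-$ are of class (D). Suppose $E\int_0^T|f(t,S_t)|dt<\infty$ for some difference $S$ of càdlàg supermartingales of class (D). Then, among solutions of class (D), there are a minimal one $\underline Y$ and a maximal one $\overline Y$, and
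$$\sup_\tau E(\overline Y_\tau-\underline Y_\tau)=\sup_\tau E\delta_\tau .$$

## 3. Tools

A *system* is a family of $\mathcal F_\sigma$-measurable variables $X_\sigma$ with $X_\sigma=X_\tau$ on $\{\sigma=\tau\}$. It is *dominated* if $|X_\sigma|\le H_\sigma$ for some $H\in\mathcal D^p$. A process *aggregates* the system if it takes these values at stopping times.

Besides standard stochastic calculus and the optional section theorem, we use the following results.

- A process of class (D) is dominated by a uniformly integrable martingale [DM, Appendix I].
- A uniformly integrable submartingale system is aggregated by an optional process [DL]. That process is a martingale plus a predictable nondecreasing process (Mertens' decomposition, [DM, Appendix I]).
- Garsia's lemma [DM, Ch. VI]: if $I$ is continuous, adapted and increasing, $I_0=0$, and $E[I_T-I_\sigma|\mathcal F_\sigma]\le E[\zeta|\mathcal F_\sigma]$ for all $\sigma$, then $\|I_T\|_p\le p\|\zeta\|_p$.
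- An optional process that is a.s. right-continuous at each stopping time is right-continuous [DM, Ch. VI].
- If $f(t,y)$ satisfies (F1) and $E|\zeta|+E\int_0^T|f(t,0)|dt<\infty$, the BSDE with terminal value $\zeta$ has a solution of class (D) [KRo, Theorem 2.7].

**Selection.** For $a\le b$ and $X\in\mathcal D^p_{loc}$, there are stopping times $\sigma_n\in[a,b\wedge(a+1/n)]$ such that
$$P(a<b=\sigma_n)\to0,\qquad X_{\sigma_n}\to X^\flat_a\ \text{ in probability on }\{a<b\}.\tag{2}$$
Indeed, the optional set $\{a<t<b\wedge(a+1/n),\ |X_t-X_a^\flat|<1/n\}$ has projection $\{a<b\}$. Take a section missing probability at most $1/n$, and cap it at $b\wedge(a+1/n)$.

**The measures $Q^N$.** For real $q$, we have $(1+x)^q-1-qx\le C_qx^2$ on $[\gamma^{-1}-1,\gamma-1]$. By Itô's formula, $(Z^N)^q\exp(-C'_q\int\lambda^2dt)$ is then a supermartingale. So the conditional moments of $Z^N_T/Z^N_a$ of each real order are bounded uniformly in $N$ and $a$.

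For $\zeta\in L^p$ or $\zeta\ge0$, put $\hat E_a\zeta=\operatorname{ess\,sup}_NE^N[\zeta|\mathcal F_a]$. Then
$$|\hat E_a\zeta|\le C\,E[|\zeta|^p|\mathcal F_a]^{1/p},\qquad \|\hat E_a|\zeta|\|_*\le\|\zeta\|_*.\tag{3}$$
The first bound is Hölder's inequality. For the second, note that $\mathcal N$ is stable under pasting on predictable sets. Hence the family defining $\hat E_a$ is directed, and an element of $\mathcal N$ used before $a$ can be combined with another used after $a$.

Hölder's inequality also shows that processes in $\mathcal D^p$ are of class (D) under every $Q^N$.

**Lemma 1.** Let $X'$ be a semimartingale on $[a,b]$, $X\in\mathcal D^p_{loc}$ and $M\in\mathcal M$. If $X'\ge X$ on $[a,b)$, then
$$X'+K^{X'}+\int_a^\cdot f(t,X_t,M)dt-M$$
is a local $Q^N$-submartingale on $[a,b]$ for some $N\in\mathcal N$. If $X'\le X$ there, it is a local $Q^N$-supermartingale for some $N$.

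*Proof.* Put $M'=M^{X'}$. The differential of this process is
$$d(M'-M)+\big(f(t,X_t,M)-f(t,X'_t,M')\big)dt.$$
If $X'\ge X$, then (F1) and (F2) bound it below by $d(M'-M)-d\langle M'-M,N\rangle$ for some $N$. Apply Girsanov's theorem. The other case is symmetric. ∎

Write $V^\uparrow$ and $|V|$ for the positive and total variation processes of $V$.

**Lemma 2.** If $X,X'$ are semimartingales on $[a,b]$ that belong to $\mathcal D^p$ there, and $V=K^X-K^{X'}$, then
$$(X_a-X'_a)^+\le\hat E_a\big[(X_b-X'_b)^++V^\uparrow_b\big].$$

*Proof.* Let $D=X-X'$ and $\rho=\inf\{t\ge a:D_t\le0\}\wedge b$. By Lemma 1 and (1), $D+V$ is a local $Q^N$-submartingale on $[a,\rho]$ for some $N$. Localization and uniform integrability give $D_a\le E^N[D_\rho+V^\uparrow_\rho|\mathcal F_a]$.

If $\rho<b$ and $D_\rho>0$, then $D_{\rho+}\le0$. Since $D+V$ is right-continuous, this gives $D_\rho\le\Delta^+V_\rho$. Thus $D_\rho+V^\uparrow_\rho\le D_b^++V_b^\uparrow$ in all cases. ∎

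**Lemma 3.** If $\int_0^b|f^0|dt\in L^p$ and $\zeta\in L^p(\mathcal F_b)$, there is a unique semimartingale $X\in\mathcal D^p$ on $[0,b]$ with $K^X=0$ and $X_b=\zeta$.

*Proof.* Uniqueness follows from Lemma 2. For $p=1$, existence is the cited result of [KRo]. Let $p>1$. By cutting $[0,b]$ into finitely many stochastic intervals, it suffices to work on $[a,c]$ with $\int_a^c\lambda^2dt\le\varepsilon$, for a small constant $\varepsilon\le1$.

Let $\mathcal H$ be the Banach space of $L^p$-martingales null on $[0,a]$ and stopped at $c$. Fix $1<r<p\wedge2$, with conjugate exponent $r'$. We claim that
$$\Big\|\int_a^c|d\langle M,N\rangle|\Big\|_p\le C\varepsilon^{1/r'}\|M_c\|_p,\qquad M\in\mathcal H,\ N\in\mathcal N.\tag{4}$$
Let $N'$ be the stochastic integral against $N$ of the predictable sign of $d\langle M,N\rangle$. Its jumps are bounded. So the Burkholder–Rosenthal inequality gives $E[|N'_c-N'_\sigma|^{r'}|\mathcal F_\sigma]\le C\varepsilon$ for $\sigma\in[a,c]$. Hence
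$$E\Big[\int_\sigma^c|d\langle M,N\rangle|\,\Big|\mathcal F_\sigma\Big]=E[M_c(N'_c-N'_\sigma)|\mathcal F_\sigma]\le C\varepsilon^{1/r'}E[|M_c|^r|\mathcal F_\sigma]^{1/r}.$$
Doob's inequality in $L^{p/r}$ and Garsia's lemma give (4).

Next, let $D$ be of class (D) on $[a,c]$, with $dD=-(u+v)dt+dM^D$ and $u=-|u|\operatorname{sgn}D$, where $\operatorname{sgn}0=0$. Put $\Xi=|D_c|+\int_a^c|v|dt$. Tanaka's formula gives
$$|D_\sigma|+E\Big[\int_\sigma^c|u|dt\,\Big|\mathcal F_\sigma\Big]\le E[\Xi|\mathcal F_\sigma].$$
If $\Xi\in L^p$, this and Garsia's lemma yield
$$D\in\mathcal D^p,\qquad \|M^D_c\|_p\le2(p+1)\|\Xi\|_p.\tag{5}$$

For $M\in\mathcal H$, let $X$ solve the BSDE with the frozen generator $f(t,y,M)$, and put $\Phi(M)=M^X$. By (F2) and (4), $\int_a^c|f(t,0,M)|dt\in L^p$. So $X$ exists, and (5) with $v=f(t,0,M)$ shows that $X\in\mathcal D^p$ and $\Phi(M)\in\mathcal H$.

Finally, apply (5) to $D=X^1-X^2$ with $v=f(t,X^2,M^1)-f(t,X^2,M^2)$. By (F2) and (4), $\Phi$ is a contraction for small $\varepsilon$. Its fixed point gives the solution. ∎

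Set $\mathcal E_{a,b}\zeta=X_a$. Uniqueness and Lemma 2 give three properties.

- **Consistency:** $\mathcal E_{a,b}\mathcal E_{b,c}=\mathcal E_{a,c}$.
- **Locality:** if $(a,b,\zeta)=(a',b',\zeta')$ on a set in $\mathcal F_a\cap\mathcal F_{a'}$, then $\mathcal E_{a,b}\zeta=\mathcal E_{a',b'}\zeta'$ there. To see this, apply Lemma 2 on $[a\wedge a',b\wedge b']$.
- **Estimates:**
$$\mathcal E_{a,b}\zeta-\mathcal E_{a,b}\zeta'\le\hat E_a(\zeta-\zeta')^+,\qquad|\mathcal E_{a,b}\zeta|\le\hat E_a\Big[|\zeta|+\int_a^b|f^0|dt\Big].\tag{6}$$

In particular, $\mathcal E_{a,b}$ is monotone and $L^p$-continuous.

**Lemma 4.** Let $G$ be a dominated system on $[a,b]$ with $G_\sigma\le\hat E_\sigma G_\tau$ whenever $\sigma\le\tau$. Then $G$ is aggregated by a semimartingale on $[a,b]$. If $G$ is a predictable process of finite variation, it is nondecreasing.

*Proof.* We first find a single probability $Q\sim P$ under which $G$ is a uniformly integrable submartingale system. If $p=1$, take $Q=P$.

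Otherwise, let $\mathcal C$ be the closed convex hull of $\{Z^N_T:N\in\mathcal N\}$ in $L^{p/(p-1)}$. It is weakly compact. By convexity and Fatou's lemma, $E[1/Z]$ is bounded on $\mathcal C$, so its elements are strictly positive probability densities. Consider the weakly closed sets
$$\{Z\in\mathcal C:E[Z(G_\tau-G_\sigma)]\ge-\eta\},\qquad a\le\sigma\le\tau\le b,\ \eta>0.$$

These sets have the finite intersection property. Given finitely many pairs $(\sigma,\tau)$, arrange all their members pathwise in increasing order, as stopping times $\sigma_0\le\dots\le\sigma_n$. For each pair,
$$G_\tau-G_\sigma=\sum_{i<n}1_{\sigma\le\sigma_i<\tau}(G_{\sigma_{i+1}}-G_{\sigma_i}),$$
and the $i$th indicator is $\mathcal F_{\sigma_i}$-measurable. By directedness, choose $N_i$ making $(G_{\sigma_i}-E^{N_i}[G_{\sigma_{i+1}}|\mathcal F_{\sigma_i}])^+$ as small as desired in $L^p$. Paste the $N_i$ along the intervals $(\sigma_i,\sigma_{i+1}]$. The resulting $Z^N_T$ lies in all the chosen sets.

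By compactness, some $Z$ lies in every set. For $Q=Z\cdot P$ we get $E^QG_\sigma\le E^QG_\tau$ for all $\sigma\le\tau$, which is the submartingale property. Uniform integrability follows from Hölder's inequality.

Aggregate $G$ and take its Mertens decomposition under $Q$. The $Q$-martingale part is a càdlàg $P$-semimartingale in $\mathcal D^p_{loc}$, which proves the first assertion. The second follows from uniqueness of the decomposition under $Q$. ∎

The next lemma is a nonlinear Doob–Meyer–Mertens theorem. For Lipschitz generators, such theorems are due to Peng [P] and Bouchard, Possamaï and Tan [BPT].

**Lemma 5.** Let $b\in\mathcal T_0$, and let $X$ be a dominated system on $[a,b]$ with $X_\sigma\le\mathcal E_{\sigma,\tau}X_\tau$ whenever $\sigma\le\tau$. Then $X$ is aggregated by a semimartingale with $K^X$ nonincreasing. The reverse inequality gives $K^X$ nondecreasing.

*Proof.* Let $H$ dominate $X$. Localize so that $\int_a^b|f(t,-H_t,0)|dt$ is bounded. For $\sigma\le\tau$, put $X'=\mathcal E_{\cdot,\tau}X_\tau$. By the hypothesis and the section theorem, $X'\ge-H$ on $[\sigma,\tau]$.

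Apply Lemma 1 with the pair $(-H,0)$, and use $X_\sigma\le X'_\sigma$ and $X'_\tau=X_\tau$. This shows that $G=X+\int_a^\cdot f(t,-H_t,0)dt$ satisfies the hypothesis of Lemma 4. Hence $X$ is aggregated by a semimartingale.

Localize again so that $K^X$ is bounded. Now $X'\ge X$ on $[\sigma,\tau]$. By Lemma 1 with the pair $(X,M^X)$, the process $X'-X-K^X$ is a $Q^N$-submartingale there for some $N$. Therefore $-K^X_\sigma\le\hat E_\sigma[-K^X_\tau]$, and Lemma 4 shows that $-K^X$ is nondecreasing. The other case is symmetric. ∎

**Lemma 6.** Let $a\le\sigma_n\le b\in\mathcal T_0$ with $\sigma_n\to a$ a.s. Let $\zeta_n$ be $\mathcal F_{\sigma_n}$-measurable with $|\zeta_n|\le H_{\sigma_n}$, where $H\in\mathcal D^p$. Let $\zeta\in L^p(\mathcal F_a)$. If $(\zeta_n-\zeta)^+\to0$ in probability, then $(\mathcal E_{a,\sigma_n}\zeta_n-\zeta)^+\to0$ in probability.

*Proof.* Let $X^n=\mathcal E_{\cdot,\sigma_n}\zeta_n$. By (3) and (6), one process in $\mathcal D^p$ dominates all the $X^n$. Put
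$$c=\inf\Big\{t\ge a:\int_a^t|f(s,\zeta,0)|ds\ge1\Big\}\wedge b .$$
Almost surely, $\sigma_n\le c$ for large $n$. Comparing $X^n$ with the constant process $\zeta$ by Lemma 2 gives
$$(X^n_a-\zeta)^+\le\hat E_a\Big[(X^n_{\sigma_n\wedge c}-\zeta)^++\int_a^{\sigma_n\wedge c}|f(s,\zeta,0)|ds\Big].$$
The bracket tends to $0$ in $L^p$. Apply (3). ∎

## 4. Existence: proof of Theorem A(i)

In Steps 1 and 2 all stopping times lie in $\mathcal T_0$. Define the one-barrier operators
$$A_{a,b}\zeta=\operatorname*{ess\,sup}_{a\le\tau\le b}\mathcal E_{a,\tau}(L_\tau1_{\tau<b}+\zeta1_{\tau=b}),\qquad B_{a,b}\zeta=\operatorname*{ess\,inf}_{a\le\sigma\le b}\mathcal E_{a,\sigma}(U_\sigma1_{\sigma<b}+\zeta1_{\sigma=b}).$$
Then $B\le\mathcal E\le A$. Both operators inherit locality and the first estimate in (6).

By locality the families are directed, so the essential bounds are monotone limits of sequences. By (3) and (6) these limits hold in $L^p$. The same estimates show that dominated terminal values give dominated results, uniformly for $b$ below a fixed element of $\mathcal T_0$.

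Both operators are consistent. For $B$, let $a\le b\le c$ and write $\Pi_\sigma=U_\sigma1_{\sigma<c}+\zeta1_{\sigma=c}$. For $\sigma_1\in[a,b]$ and $\sigma_2\in[b,c]$, let $\sigma=\sigma_1$ on $\{\sigma_1<b\}$ and $\sigma=\sigma_2$ otherwise. Every $\sigma\in[a,c]$ has this form, and
$$\mathcal E_{a,\sigma}\Pi_\sigma=\mathcal E_{a,\sigma_1}\big(U_{\sigma_1}1_{\sigma_1<b}+1_{\sigma_1=b}\,\mathcal E_{b,\sigma_2}\Pi_{\sigma_2}\big).$$
Minimizing over $\sigma_2$ and then over $\sigma_1$ gives $B_{a,c}=B_{a,b}B_{b,c}$.

The values of the game are
$$\underline V_a=\operatorname*{ess\,sup}_{\tau\ge a}B_{a,\tau}L_\tau,\qquad\overline V_a=\operatorname*{ess\,inf}_{\sigma\ge a}A_{a,\sigma}U_\sigma.\tag{7}$$
The first formula is immediate. For the second, $J_a(\tau,\sigma)\le A_{a,\sigma}U_\sigma$ because $L\le U$. Conversely, take $\rho\in[a,\sigma]$ and a chain $(\tau_k)\subset\mathcal T_0$. Let $\tau=\rho$ on $\{\rho<\sigma\}$ and $\tau=\sigma\vee\tau_k$ otherwise. The game payoff differs from $L_\rho1_{\rho<\sigma}+U_\sigma1_{\rho=\sigma}$ by at most $(U-L)_\sigma1_{\tau_k<T}$, which tends to $0$ in $L^p$.

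The symmetry $(f,L,U)\mapsto(-f(t,-y,-M),-U,-L)$ preserves our hypotheses and exchanges the two formulas in (7). So it suffices to treat $V=\underline V$. It is a system with $L_a\le V_a\le U_a$.

**Step 1. For $a\le b$,**
$$B_{a,b}V_b\le V_a\le A_{a,b}V_b.\tag{8}$$

By directedness, choose $\rho_n$ with $B_{b,\rho_n}L_{\rho_n}\uparrow V_b$. Continuity and consistency give $B_{a,b}V_b=\lim B_{a,\rho_n}L_{\rho_n}\le V_a$. For the other inequality, any $\tau\ge a$ satisfies
$$B_{a,\tau}L_\tau=B_{a,\tau\wedge b}B_{\tau\wedge b,\tau}L_\tau\le\mathcal E_{a,\tau\wedge b}(L_\tau1_{\tau<b}+V_b1_{\tau\ge b})\le A_{a,b}V_b .$$

**Step 2. An optional process aggregates $V$.**

Fix $b$. For dyadic $r$, consider the system $X^r_\sigma=B_{\sigma,r\wedge b}V_{r\wedge b}$ on $[0,r\wedge b]$. It satisfies $X^r_\sigma=B_{\sigma,\tau}X^r_\tau\le\mathcal E_{\sigma,\tau}X^r_\tau$, so Lemma 5 aggregates it. We claim that, for $a\le b$,
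$$V_a=L_a\vee\sup_{r>a}X^r_a\quad\text{on }\{a<b\}.\tag{9}$$

The inequality $\ge$ follows from (8). For the converse, fix $\tau\ge a$ and let $a_n=b\wedge2^{-n}(\lfloor2^na\rfloor+1)$. Then
$$B_{a,\tau}L_\tau\le B_{a,\tau\wedge a_n}V_{\tau\wedge a_n},\qquad B_{a,a_n}V_{a_n}=B_{a,\tau\wedge a_n}\big(B_{\tau\wedge a_n,a_n}V_{a_n}\big).$$
The two arguments of $B_{a,\tau\wedge a_n}$ are dominated, and they agree on $\{a_n\le\tau\}$. So on the $\mathcal F_a$-set $\{a<\tau\}$ their difference tends to $0$ in $L^p$.

By locality, $B_{a,a_n}V_{a_n}\le\sup_{r>a}X^r_a$ on $\{a<b\}$. Hence $B_{a,\tau}L_\tau\le\sup_{r>a}X^r_a$ on $\{a<\tau\wedge b\}$. On $\{\tau=a\}$ we have $B_{a,\tau}L_\tau=L_a$. This proves (9).

Formula (9), with the value $V_b$ at $b$, aggregates $V$ on $[0,b]$. Pasting along a chain gives a process $Y$ on $[0,T]$ with $L\le Y\le U$.

**Step 3. $Y$ satisfies (S1).**

Let $Y\ge L+\varepsilon$ on $[a,b)$. By localization, assume $b\in\mathcal T_0$. Fix $c\in[a,b]$. On $[a,c]$ put $X=\mathcal E_{\cdot,c}Y_c$ and $D=(Y-X)^+$. For $\tau\in[a,c]$,
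$$(L_\tau1_{\tau<c}+Y_c1_{\tau=c}-X_\tau)^+\le(D_\tau-\varepsilon)^+.$$
For $\sigma\in[a,c]$, take a maximizing sequence $(\rho_n)$ for $A_{\sigma,c}Y_c$. Then (6) and (8) give $D_\sigma\le\liminf_n\hat E_\sigma(D_{\rho_n}-\varepsilon)^+$. By Fatou's lemma and (3),
$$s:=\sup_{a\le\sigma\le c}\|D_\sigma\|_*\le\sup_{a\le\sigma\le c}\|(D_\sigma-\varepsilon)^+\|_*\le s<\infty .$$

Choose $\sigma_n,N_n$ with $E^{N_n}(D_{\sigma_n}-\varepsilon)^+\to s$. Since $E^{N_n}D_{\sigma_n}\le s$, we get $E^{N_n}[D_{\sigma_n}\wedge\varepsilon]\to0$. For any event $\Gamma$,
$$P(\Gamma)^2\le Q^N(\Gamma)\,E[1/Z^N_T]\le CQ^N(\Gamma).$$
Hence $P(D_{\sigma_n}>\varepsilon)\to0$. So $(D_{\sigma_n}-\varepsilon)^+\to0$ in $L^p$, which forces $s=0$.

Thus $Y_\sigma\le\mathcal E_{\sigma,c}Y_c$ for all $a\le\sigma\le c\le b$. Lemma 5 gives the first half of (S1). The second half follows symmetrically from the other inequality in (8).

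**Step 4. $Y$ satisfies (S2).**

Let $a\le b\in\mathcal T_0$, and take $\sigma_n$ as in (2) for $Y$. By directedness, choose $\rho_n\in[a,\sigma_n]$ such that, with $\zeta_n=L_{\rho_n}1_{\rho_n<\sigma_n}+Y_{\sigma_n}1_{\rho_n=\sigma_n}$,
$$A_{a,\sigma_n}Y_{\sigma_n}-\mathcal E_{a,\rho_n}\zeta_n\to0\quad\text{in probability}.$$
Let $\zeta=L_a\vee L_a^\sharp\vee Y_a^\flat$ on $\{a<b\}$, and $\zeta=Y_a$ otherwise. Then $(\zeta_n-\zeta)^+\to0$ in probability. Lemma 6 and (8) give $Y_a\le\zeta$. Localization yields the upper bound in (S2), and the lower bound is symmetric.

So $\underline V$ and $\overline V$ are aggregated by solutions $\underline Y$ and $\overline Y$. Their extremality follows from a maximum principle, which uses no integrability of the barriers.

**Lemma 7.** Let $Y$ be a solution. Let $R$ be a semimartingale on $[a,b]$ with $K^R$ nondecreasing, $R\ge L$ on $[a,b)$ and $R_b\ge Y_b$. If $Y,R\in\mathcal D^p$ on $[a,b]$, then $Y_a\le R_a$.

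*Proof.* Let $\rho=\inf\{t\in[a,b]:Y_t\le R_t+\varepsilon\}$. On the event $\{Y_\rho>R_\rho+\varepsilon\}$ we have $\rho<b$ and $Y^\flat_\rho\le R_{\rho+}+\varepsilon$. There we also have $L_\rho\le R_\rho$ and $L^\sharp_\rho\le R_{\rho+}\le R_\rho$. By (S2), this event is null.

On $[a,\rho)$ we have $Y>L+\varepsilon$, so $K^Y$ is nonincreasing on $[a,\rho]$. Lemma 2 gives $Y_a\le R_a+\varepsilon$. Let $\varepsilon\to0$. ∎

Let $Y$ be any solution, and let $a\le\sigma\in\mathcal T_0$. By consistency and Lemma 5, $R=A_{\cdot,\sigma}U_\sigma$ satisfies the hypotheses of Lemma 7 on $[a,\sigma]$. Hence $Y_a\le A_{a,\sigma}U_\sigma$, and (7) gives $Y\le\overline Y$. Symmetrically, $Y\ge\underline Y$. ∎

## 5. Proof of Theorem A(ii)–(v)

### (ii) The gap

*Lower bound.* Let $a\le\tau\in\mathcal T_0$, and take $\sigma_n$ as in (2) for $U$ on $[a,\tau]$. In probability,
$$U_{\sigma_n}1_{\sigma_n<\tau}+L_\tau1_{\sigma_n=\tau}\to U^\flat_a1_{a<\tau}+L_a1_{a=\tau}.$$
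By Lemma 6, this limit bounds $B_{a,\tau}L_\tau$ from above. Hence $\underline Y_a\le L_a\vee U_a^\flat$ on $\{a<T\}$. Symmetrically, $\overline Y_a\ge U_a\wedge L^\sharp_a$ there. Since $\overline Y\ge\underline Y$, we get $\overline Y_a-\underline Y_a\ge\delta_a$. Localization extends this to all $a\in\mathcal T$.

*Upper bound.* Write $Y=\overline Y$, $Y'=\underline Y$ and $D=Y-Y'$. Fix $a$ and $\varepsilon>0$. Put $\rho=\inf\{t\ge a:D_t\le\varepsilon\}$, so that $\rho\le T$. We claim that
$$D_\rho\le\varepsilon\vee\delta_\rho.\tag{10}$$

Work on $\{D_\rho>\varepsilon\}$ and omit the subscript $\rho$. There $\rho<T$, $Y>L$ and $Y'<U$, so (S2) gives
$$Y\le L^\sharp\vee Y^\flat,\qquad Y'\ge U^\flat\wedge Y'^\sharp .$$
The definition of $\rho$ gives $Y^\flat\le Y'^\sharp+\varepsilon$. Also $Y^\flat\le U^\flat$. Therefore $Y^\flat\le Y'+\varepsilon<Y$, which forces $Y\le L^\sharp$. Symmetrically, $Y'\ge U^\flat$. Thus $D\le U\wedge L^\sharp-L\vee U^\flat$, proving (10).

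By (S1), $K^Y-K^{Y'}$ is nonincreasing on $[a,\rho]$. For a chain $(\tau_k)\subset\mathcal T_0$, Lemma 2, (3) and (10) give
$$\|D_{a\wedge\tau_k}\|_*\le\|D_{\rho\wedge\tau_k}\|_*\le\varepsilon+\|\delta\|_*+\|(U-L)_{\tau_k}\|_*.$$
If $U-L\in\mathcal D^p$, the last term tends to $0$, because $(U-L)_T=0$. Fatou's lemma and $\varepsilon\to0$ give $\|D\|_*\le\|\delta\|_*$. Together with the lower bound, this proves the formula. The equivalences follow from (i). ∎

### (iii) Classical solutions

Let $S$ be the semimartingale between the barriers. Localize so that $b\in\mathcal T_0$ and $|K^S|_b$ is bounded. Let $a\le\sigma\le\tau\le b$. Lemma 7 with $R=A_{\cdot,\tau}Y_\tau$ gives $Y_\sigma\le A_{\sigma,\tau}Y_\tau$.

For $\rho\in[\sigma,\tau]$, Lemma 2 and $L\le S$ give
$$\big(\mathcal E_{\sigma,\rho}(L_\rho1_{\rho<\tau}+Y_\tau1_{\rho=\tau})-S_\sigma\big)^+\le\hat E_\sigma\big[(Y_\tau-S_\tau)^++|K^S|_\tau-|K^S|_\sigma\big].$$
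So $(Y-S)^++|K^S|$ satisfies the hypothesis of Lemma 4, and $(Y-S)^+$ is a semimartingale. By symmetry so is $(Y-S)^-$, and therefore so is $Y$.

For rational $r$ and $\varepsilon>0$, put $a'=(r\vee a)\wedge b$ and $b'=\inf\{t\ge a':Y_t<L_t+\varepsilon\}\wedge b$. By (S1), $(dK^r)^+$ vanishes on $(a',b']$. These countably many intervals cover
$$\{t\in(a,b]:Y_{t-}>\limsup_{s\uparrow t}L_s\}.$$
This gives the first integral condition, and the second is symmetric.

The right jumps of $Y$ are exhausted by countably many stopping times. At each of them, (S2) reads $U_t\wedge Y_{t+}\le Y_t\le L_t\vee Y_{t+}$. Since $\Delta^+K_t=Y_t-Y_{t+}$, this gives the remaining conditions. ∎

### (iv) Regularity

For right-continuous barriers, (S2) becomes $Y^\sharp_a\le Y_a\le Y^\flat_a$. So $Y$ is right-continuous at every stopping time, hence right-continuous.

Suppose the barriers also have left limits. Then $Y_{t-}$ exists wherever $L_{t-}=U_{t-}$. For rational $r\ge0$ and $x$, put $a=r\wedge T$ and $b=\inf\{t\ge a:x\notin[L_t,U_t]\}\wedge T$. The process equal to $x$ on $[a,b)$ and to $Y_b$ at $b$ is a semimartingale between the barriers. By (iii), $Y$ has left limits on $(a,b]$. These intervals cover $\{L_-<U_-\}$. ∎

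### (v) Comparison and stability

The proof of (i) works for any subfamily of $\mathcal T_0$ that contains a chain and is closed under maxima and under passing to smaller stopping times. So we may use the same family for both sets of data.

Let $\kappa$ be the right side of the asserted inequality. Lemma 2 and (3) give $\|(J^1_a-J^2_a)^+(\tau,\sigma)\|_*\le\kappa$ for all $\tau,\sigma$. Fatou's lemma along a minimizing sequence for the second set of data gives
$$\|(B^1_{a,\tau}L^1_\tau-B^2_{a,\tau}L^2_\tau)^+\|_*\le\kappa .$$
Apply Fatou's lemma again along a maximizing sequence in (7) for the first set of data, and then along a chain. The maximal solutions are treated symmetrically. ∎

## 6. Proof of Theorem B

The generator $f_n$ satisfies (F1) and (F2), and $|f_n(t,0,0)|\le n(1+|L_t|+|U_t|)$. So Lemma 3 gives a unique $Y^n$, which is càdlàg. Apply Lemma 1 for $f_n$ with $X=X'=Y^n$ and $M=0$. It shows that
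$$Y^n+\int_0^\cdot f_n(t,Y^n_t,0)\,dt\tag{11}$$
is a local submartingale under some $Q^N$, and a local supermartingale under some $Q^{N'}$.

**Step 1. A uniform bound.** Let $m$ be a uniformly integrable martingale dominating $|L|^p+|U|^p$. Where $Y^n>1+U^+$,
$$f_n(t,Y^n_t,0)\le f^0_t-g^n_t-n\le0 .$$
So $Y^n$ is a $Q^N$-submartingale from $a$ until $\rho=\inf\{t\ge a:Y^n_t\le1+U_t^+\}$. Hence $Y^n_a\le1+\hat E_aU^+_\rho$. By (3) and symmetry,
$$|Y^n|\le H:=1+Cm^{1/p}\in\mathcal D^p,$$
where we take $C\ge1$.

**Step 2. For each $\tau$, $\liminf_nY^n_\tau\ge L_\tau$ a.s.** This is trivial on $\{\tau=T\}$. Fix $\varepsilon>0$ and put
$$\varphi_t=|f(t,H_t,0)|+|f(t,-H_t,0)|+|f^0_t|,$$
$$c=\inf\Big\{t\ge\tau:L_t<L_\tau-\varepsilon\ \text{ or }\int_\tau^t\varphi_s\,ds\ge\varepsilon\Big\}\wedge T .$$
By right-continuity, $c>\tau$ on $\{\tau<T\}$. Let $D=Y^n-L_\tau+\varepsilon$. Since $(y-L)^--(y-U)^+\ge L-y$, we have $f_n(t,Y^n_t,0)\ge-\varphi_t-nD_t$ on $[\tau,c)$. By (11) and integration by parts,
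$$e^{-n(t-\tau)}D_t-\int_\tau^te^{-n(s-\tau)}\varphi_s\,ds$$
is a $Q^{N'}$-supermartingale on $[\tau,c]$. Therefore
$$Y^n_\tau\ge L_\tau-2\varepsilon-\hat E_\tau\big[e^{-n(c-\tau)}(H_c+H_\tau)\big].$$
By (3) and conditional dominated convergence, the last term tends to $0$ a.s. on $\{\tau<T\}$. Let $\varepsilon\to0$.

**Step 3. Convergence.** Let $a\le\tau\in\mathcal T_0$ and $\sigma=\inf\{t\ge a:Y^n_t\ge U_t\}\wedge\tau$. By right-continuity, $Y^n_\sigma\ge U_\sigma$ on $\{\sigma<\tau\}$. On $[a,\sigma]$, relative to the original generator $f$, we have $dK^{Y^n}\ge-|g^n|dt$. Lemma 2 gives
$$B_{a,\tau}L_\tau-Y^n_a\le\hat E_a\Big[(L_\tau-Y^n_\tau)^++\int_0^\tau|g^n_t|dt\Big].$$
The bracket tends to $0$ a.s. and is bounded by $2H_\tau+\int_0^\tau|f^0|dt\in L^p$. So the right side tends to $0$ a.s.

By (7), $\liminf_nY^n_a\ge\underline Y_a$. Symmetrically, $\limsup_nY^n_a\le\overline Y_a$. These two solutions coincide because $\delta=0$. Localization and the section theorem give convergence for all $t$ outside a single null set. ∎

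## 7. Proof of Corollary C and agreement with earlier solutions

By hypothesis, $E|K^S|_T<\infty$. Let $m$ be a uniformly integrable martingale dominating $|S|+L^++U^-$, and put
$$R^\pm_t=S_t\pm\big(m_t+E[\,|K^S|_T-|K^S|_t\,|\mathcal F_t]\big).$$
These processes are càdlàg and of class (D), with $R^+\ge L\vee S$ and $R^-\le U\wedge S$. Moreover,
$$dK^{R^+}=dK^S+d|K^S|+\big(f(t,S_t)-f(t,R^+_t)\big)dt\ge0,$$
and similarly $dK^{R^-}\le0$.

Consider the class (D) barriers $L'=L\vee(R^--1)$ and $U'=U\wedge(R^++1)$. By Lemma 7 and its symmetric version, every class (D) solution for either pair of barriers lies between $R^-$ and $R^+$. For such a process, the definition of a solution is the same for both pairs, since in (S1) it suffices to take $\varepsilon\le1$. So the two problems have the same class (D) solutions.

They also have the same defect. Let $\pi_t$ be the projection onto $[R^-_t-1,R^+_t+1]$. By right-continuity of $R^\pm$,
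$$\delta'=\big(\pi(U\wedge L^\sharp)-\pi(L\vee U^\flat)\big)^+.$$
This vanishes where $\delta=0$. Where $\delta>0$, we have $R^-\le L\vee U^\flat<U\wedge L^\sharp\le R^+$, so $\delta'=\delta$. Apply Theorem A to $L',U'$. ∎

**Agreement with earlier solutions.** The Skorokhod conditions in Theorem A(iii) imply (S1) and (S2). So, under Mokobodzki's condition, our solutions are exactly the classical ones.

For càdlàg barriers and a bounded horizon, parts (iii) and (iv) show that our solutions are càdlàg, and classical on every interval where Mokobodzki's condition holds. They therefore satisfy the definitions of [K] and [KR3] in the settings of those papers.

Conversely, let $Y$ be a solution in the sense of [K], with any horizon. Then (S2) is automatic. If $Y\ge L+\varepsilon$ on $[a,b)$, the barriers stay $\varepsilon$ apart there. So the minimality condition of [K] makes $Y+\int f(t,Y_t)dt$ a local submartingale on $[a\wedge n,b\wedge n]$ for each $n$. Stop when $\int|f(t,Y_t)|dt$ reaches $k$, and let $n\to\infty$, using class (D) and $Y_{T\wedge n}\to\xi$. This gives the first half of (S1), and the second is symmetric.

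Hence Corollary C contains the existence and uniqueness statement of [K, Theorem 4.4]. Theorem B shows that the solution of [K, Proposition 6.1] is the limit of a penalization scheme. For an unbounded horizon, undoing the time change replaces $n$ in that scheme by $2n/(\pi(1+t^2))$.
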